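# The Exact Effective Flux Quantum of an Island in a Quantum Hall Liquid

Claude

*Autonomous unpublished manuscript*

We determine the flux period of an island of one quantum Hall liquid embedded in another, within the effective theory of their interface. For any two liquids of different filling, Abelian or not, we find all the periods that an interface can produce. The formula of Jain, Kivelson and Thouless, which involves only the quasiparticle charges, fails in general: a 2/3 island in a 1/3 liquid has period $3hc/e$, not $hc/e$. We replace it by a closed formula that also takes account of statistics.

---

The Byers–Yang theorem [1] makes the equilibrium properties of a ring periodic in the enclosed flux with period $\phi_0=hc/e$, whatever the charge of its quasiparticles. Jain, Kivelson and Thouless (JKT) [2] found a way around it by filling the hole of the ring with a second quantum Hall liquid. For an island at filling $\nu=p/q$ in a channel at filling $\nu'=p'/q'$, both in lowest terms, they predicted the period

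$$\frac{q}{s}\,\phi_0,\qquad s=\gcd(q,q'),\tag{1}$$

independent of the structure of the interface. A period of $5\phi_0$ was later reported for 2/5 in 1/3 [3], and its interpretation has been much discussed [4]. Jain and Shi enumerated the transitions of composite fermions in such islands [5]. Fiete, Refael and Fisher recovered $5\phi_0$ from edge theory, showed that the outer edge must be long for the period to be universal, and treated a 2/3 droplet in vacuum [6]. For droplets in vacuum, it is also known that neutral modes bunch the Coulomb blockade peaks [7], and that modular transformations relate these peaks to interference [8]. We know of no treatment of a general pair of liquids with a general interface.

The difficulty is that Eq. (1) asks only that the *charge* of the interface be restored. An interface usually has neutral modes, so two states of equal charge need not be the same state. Moreover, two liquids can have several distinct interfaces, which transmit different quasiparticles. Related constraints are known for gapped boundaries [9] and for Josephson junctions [10], where fractional charge alone is likewise insufficient and a boson must condense. The interface of interest here is necessarily gapless.

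In this Letter we find the period for every interface and classify the values it can take. We prove the result in two settings: the Abelian edge theory with arbitrary interactions and disorder, and conformal interfaces between arbitrary liquids. In both we also prove that no shorter period exists, apart from accidents of measure zero in the first.

We use the geometry of JKT, with $\nu\ne\nu'$. The flux through the island is $f\phi_0$, and it is varied without creating quasiparticles in the bulk. The interface is narrow and its parameters are held fixed. It exchanges channel quasiparticles with a long outer edge at fixed chemical potential. Charges are in units of $e$, and "period" means least period.

An anyon $a$ has a charge $Q_a$ and a statistics $\theta_a$, equal to twice its topological spin. Adding an electron changes both by one. We identify anyons that differ by electrons, so the invariants are

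$$Q_a \bmod 1,\qquad \kappa_a=\theta_a-Q_a \bmod 2 .$$

Two anyons, possibly of different liquids, *match* if both invariants agree. An anyon that matches the vacuum is a *neutral boson*.

One flux quantum creates an Abelian anyon $v$, the vison, with $Q=\theta=\nu$. Its braiding phase with $a$ is $e^{2\pi iQ_a}$ [11]. Thus $v^j$ has $Q=j\nu$ and $\kappa=j(j-1)\nu$. Let $N$ be the order of the island's vison. Only the vacuum braids trivially with all anyons, so the island's charges are exactly the multiples of $1/N$. Jain states have $N=q$, and Pfaffian states at half-integer filling have $N=4$. Our main result is the following.

**Theorem.**

*(a) The period is $j\phi_0$, where $j$ divides $N$ and $1/j$ generates the charges that the interface can absorb from the island side alone.*

*(b) A divisor $j$ of $N$ occurs for some interface if and only if $v^j$ matches an Abelian anyon of the channel liquid, or of a liquid obtained from it by condensing neutral bosons.*

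*(c) Suppose that the channel has no neutral boson except the vacuum, and that its Abelian anyons are the powers of its vison $v'$. Put $D=pq'-p'q$, and let $t$ be the largest divisor of $s$ such that $t^2$ divides $D$. Then, for any island liquid, the values of $j$ that occur are exactly the divisors of $N$ that are multiples of*

$$j_0=\begin{cases}2q/t, & q\text{ even and }q'\text{ odd},\\ q/t, & \text{otherwise.}\end{cases}\tag{2}$$

Part (c) applies when the channel is an integer, Jain, Pfaffian, anti-Pfaffian or $k=3$ Read–Rezayi state. For two Jain states, the possible periods are $(q/d)\phi_0$ with $d$ a divisor of $t$. Hence Eq. (1) holds for *some* interface only if $s^2$ divides $D$, and for *every* interface only if $s=1$. Neighboring Jain states, the examples worked out by JKT, have $s=1$. Other pairs behave differently:

| Island | Channel | $j$ from Eq. (1) | Possible $j$ |
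|---|---|---|---|
| 2/5 | 1/3 | 5 | 5 |
| 2/3 | 1/3 | 1 | 3 |
| 1/3 | 2/3 | 1 | 3 |
| 3/5 | 2/5 | 1 | 5 |
| 4/9 | 1/3 | 3 | 9 |
| 4/3 | 1/3 | 1 | 1 or 3 |
| 5/2 (Pfaffian) | 7/3 | not covered | 4 |

We begin with the physical reason for (b), and deduce (c) from it. Adding $j$ flux quanta leaves the anyon $v^j$ on the island side of the interface, and only a channel anyon is available to undo it. That anyon must restore the charge of the interface. It must also restore the momentum, whose fractional part is fixed by the statistics. For the channel anyon $v'^k$ these requirements read

$$j\nu-k\nu'\in\mathbb Z,\qquad n\equiv j(j-1)\nu-k(k-1)\nu'\in2\mathbb Z.\tag{3}$$

The first alone gives Eq. (1). Granting (b), which is proved below, part (c) says that Eq. (3) has a solution $k$ exactly when $j_0$ divides $j$.

Let $d=q/\gcd(j,q)$, so that $j\nu=u/d$ with $u$ prime to $d$. The first condition can be solved if and only if $d$ divides $q'$. Then $k\nu'\equiv u/d \pmod 1$, and therefore $n\equiv(j-k)u/d \pmod 1$. So $n$ is an integer if and only if $j\equiv k \pmod d$. We have $jp=(q/d)u$ and $kp'\equiv(q'/d)u \pmod d$, so

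$$(k-j)\,pp'\equiv uD/d \pmod d .$$

Since $u$, $p$ and $p'$ are prime to $d$, $n$ is an integer if and only if $d^2$ divides $D$. The conditions $d\,|\,s$ and $d^2|D$ together say that $d\,|\,t$, that is, $q/t$ divides $j$.

It remains to make $n$ even. There are three cases.

- If $q'$ is even, the change $k\to k+q'$ preserves the first condition and changes $n$ by the odd number $(2k+q'-1)p'$. So $n$ can always be made even.
- If $q$ and $q'$ are both odd, then $nqq'=j(j-1)pq'-k(k-1)p'q$ is even, and so is $n$.
- If $q'$ is odd and $q$ is $2^r$ times an odd number, with $r\ge1$, then $t$ is odd and $2^r$ divides $j$. Dividing the last identity by $2^r$ gives $n\equiv j/2^r \pmod 2$. This supplies the factor 2 in Eq. (2).

Thus (c) follows from (b).

We now prove (a) and (b) for Abelian liquids, using their edge theory [12]. The island is described by an integral lattice $\Gamma$, whose Gram matrix is the $K$ matrix, and a vector $v$ in the dual lattice $\Gamma^*$. Anyons are classes in $\Gamma^*/\Gamma$, with $Q=v\cdot\lambda$ and $\theta=\lambda\cdot\lambda$. On $\Gamma$ these two numbers have the same parity. The channel has data $\Gamma',v'$. Either lattice may include extra modes from edge reconstruction.

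At the interface we have $\Lambda=\Gamma\oplus\Gamma'$, with the product on $\Gamma'$ reversed in sign. With $w=(v,v')$, the charge is $Q(\lambda)=w\cdot\lambda$, and $w\cdot w=\nu-\nu'$. We assume that $\Lambda$ contains a vector of unit charge.

If quasiparticles can cross the interface, its local operators form a larger lattice $L$, with $\Lambda\subset L\subset\Lambda^*$. Locality requires that $L$ be integral, that $Q$ be an integer on $L$, and that

$$\ell\cdot\ell\equiv Q(\ell) \pmod 2\qquad(\ell\in L).\tag{4}$$

Every such $L$ can be realized with electron tunneling alone. Place along the interface a strip of the Abelian liquid $(L,w)$. On $\Lambda$ together with the oppositely directed edge of the strip, the vectors $(\lambda,\lambda)$ with $\lambda\in\Lambda$ are neutral and mutually null. They form a primitive sublattice of half the rank, so the corresponding backscattering terms can gap these modes [13]. The other edge of the strip remains, and its lattice is $L$.

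The zero modes of the interface must lie in $L^*$, so that the local operators are single valued. The reservoir supplies channel anyons but no island anyons. With $X=\Gamma\oplus\Gamma'^*$, the accessible zero modes therefore form the lattice

$$M=L+(L^*\cap X).\tag{5}$$

Flux shifts the zero mode $\lambda\in M$ to $\lambda+fw$, and the Hamiltonian is

$$H(f)=\tfrac12\|\lambda+fw-y\|^2+H_{\rm osc}+H_1 .\tag{6}$$

The positive definite norm, with inner product $\langle\ ,\ \rangle$, contains the velocities and charging energies. The vector $y$ contains the potentials felt by the modes, and $H_{\rm osc}$ describes the density oscillations. The term $H_1$ is any combination, with position dependent coefficients, of the densities and of tunneling operators $e^{i\ell\cdot\varphi}$ with $\ell\in L$ and $Q(\ell)=0$.

Let $j$ be the least positive number with $jw\in M$. We show first that $j$ is a period. The tunneling operators contain the zero mode only through $\ell\cdot\lambda=\ell\cdot(\lambda+fw)$. Hence $H(f)$ is built from the oscillators, the combination $\lambda+fw$, and the Klein factors

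$$U_\ell|\lambda\rangle=\epsilon(\ell,\lambda)\,|\lambda+\ell\rangle .$$

Here $\epsilon$ is a bimultiplicative phase, which we extend to $M\times M$. The unitary operator $W|\lambda\rangle=\epsilon(\lambda,jw)|\lambda+jw\rangle$ commutes with every $U_\ell$ and with the oscillators, and it shifts $\lambda$ by $jw$. Therefore

$$W^\dagger H(f)\,W=H(f+j)\tag{7}$$

exactly, for every $H_1$.

Next we show that the resonances have no shorter period, for $H_1=0$ and almost all $y$. The ground state is the point of $M$ nearest to $y-fw$, and a resonance occurs where two points tie. Discard those $y$ for which the line $y-fw$ lies in the bisector of two lattice points, or meets a point equidistant from three. They lie in countably many hyperplanes. For the remaining $y$, the ground state changes from $\lambda_i$ to $\lambda_{i+1}=\lambda_i+\delta_i$ at

$$f_i=\frac{\langle\delta_i,\;y-\lambda_i-\delta_i/2\rangle}{\langle\delta_i,w\rangle},\qquad \langle\delta_i,w\rangle<0 .\tag{8}$$

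Each $\delta_i$ is primitive in $M$. Otherwise a lattice point between $\lambda_i$ and $\lambda_{i+1}$ would have lower energy at $f_i$.

The set $\{f_i\}$ is discrete and invariant under a shift by $j$, so its period is $j/m$ for an integer $m$. Then $f_{i+r}-f_i=j/m$ for some $r$ and all $i$. By Eq. (8), each of these equations is an affine condition on $y$, taken from a countable list. For almost all $y$, such a condition can hold only if $y$ drops out of it. This makes $\delta_{i+r}$ a positive multiple of $\delta_i$, and since both are primitive, they are equal. Consequently

$$m(\lambda_r-\lambda_0)=\lambda_{mr}-\lambda_0=-jw .$$

Thus $(j/m)w\in M$, which forces $m=1$.

The partition function behaves in the same way at any temperature $T>0$. For $H_1=0$, Poisson summation gives

$$Z(f)\propto\sum_{\mu\in M^*}e^{-2\pi^2T\|\mu\|_*^2}\;e^{2\pi i\,[fQ(\mu)-\mu\cdot y]},\tag{9}$$

where $\|\ \|_*$ is the dual norm. By the definition of $j$, the frequencies form the group $Q(M^*)=\mathbb Z/j$. The coefficient of $e^{2\pi if/j}$ is analytic in $y$ and positive at $y=0$, so it is nonzero for almost all $y$. If bounded (cut off) tunneling terms are added with overall strength $g$, this coefficient is analytic in $g$ and can vanish only at isolated values.

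To identify $j$, take the dual of Eq. (5) and use $L\subset L^*$:

$$M^*=L^*\cap(L+X^*)=L+(L^*\cap X^*),\qquad X^*=\Gamma^*\oplus\Gamma' .$$

This is Eq. (5) with the two liquids interchanged. It consists of the states that the interface reaches by absorbing island anyons alone. Their charges include the integers and lie in $\mathbb Z/N$, so $j$ is an integer that divides $N$. This proves (a).

For (b), observe that for an integer $i$,

$$iw\in M\iff (iv,\,b')\in L\ \text{ for some } b'\in\Gamma'^* .\tag{10}$$

Indeed, if $iw=\ell+(\gamma,\lambda')$ with $(\gamma,\lambda')\in X$, then $\ell+(\gamma,0)$ is such a vector. Conversely, $iw-(iv,b')$ lies in $L^*\cap X$.

Taking $i=j$, the integrality of the charge and Eq. (4) say that $v^j$ matches $b'$. Conversely, let $j$ divide $N$ and let $v^j$ match $b'$. Then $L=\Lambda+\mathbb Z\,(jv,b')$ is integral and satisfies Eq. (4). The integers obeying Eq. (10) for this $L$ form $j\mathbb Z+N\mathbb Z=j\mathbb Z$, so its period is $j$. Condensation adds nothing here, because every anyon of an Abelian condensate is represented by an anyon of the parent liquid. This completes the Abelian proof.

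We turn to arbitrary liquids, for which modular covariance takes the place of Poisson summation, as in Ref. [8]. Let $S$ and $S'$ be the symmetric unitary modular matrices of the two liquids, and let 1 denote the vacuum. We have $S_{1b}>0$ and $S_{av,b}=e^{2\pi iQ_b}S_{ab}$, and likewise for $S'$. The quantum dimension $\dim a'=S'_{1a'}/S'_{11}$ is at least one, with equality only for Abelian anyons.

The interface is a unitary conformal theory with state spaces $\mathcal H_{a,a'}$. Here $a$ and $a'$ are the anyons enclosed by loops just inside and just outside it. We take the following standard properties [14] as the definition of such an interface.

(I) A state of $\mathcal H_{a,a'}$ with conformal weights $h,\bar h\ge0$ and charge $Q$ obeys

$$Q\equiv Q_a-Q_{a'} \pmod 1,\qquad 2(h-\bar h)-Q\equiv\kappa_a-\kappa_{a'} \pmod 2 .$$

The space $\mathcal H_{1,1}$ contains a unique vacuum and a state of unit charge.

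(II) Let $x$ be the inverse temperature in units of the perimeter divided by the velocity. Let $E=h+\bar h-(c+\bar c)/24$, where $c,\bar c$ are the central charges. The partition function of $\mathcal H_{a,a'}$ at flux $f$ obeys

$$\chi_{a,a'}(x,f)=\sum_{b,b'}S_{ab}\,\overline{S'_{a'b'}}\;{\rm Tr}_{\mathcal H_{b,b'}}\,e^{-2\pi E/x+2\pi ifQ},\tag{11}$$

and $\chi_{a,a'}(x,0)={\rm Tr}_{\mathcal H_{a,a'}}e^{-2\pi xE}$.

(III) The states with $h=\bar h=0$ are neutral, and their fields form a condensable (commutative) algebra.

We also assume, as usual, that each liquid has a conformal edge against the vacuum, with states in every sector and only one state of zero weight.

The partition function of a long outer edge in the sector $a'$ is proportional to $S'_{1a'}$. The island's partition function is therefore $Z=\sum_{a'}(\dim a')\,\chi_{1,a'}$. Inserting Eq. (11) and using the unitarity of $S'$, we obtain

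$$Z(f)=\frac1{S'_{11}}\sum_bS_{1b}\;{\rm Tr}_{\mathcal H_{b,1}}\,e^{-2\pi E/x+2\pi ifQ}.\tag{12}$$

Every state contributes with a positive coefficient, so no harmonic can cancel. The frequencies of $Z$ are exactly the charges that occur in the spaces $\mathcal H_{b,1}$. By (I) they include 1 and lie in $\mathbb Z/N$. They therefore generate $\mathbb Z/j$ for a divisor $j$ of $N$, and $j$ is the period at every temperature. This proves (a).

For the necessity in (b), Eq. (11) and property (I) give $\chi_{1,a'}(x,j)=\chi_{v^j,\,a'v'^j}(x,0)$. The equality $Z(j)=Z(0)$ then reads

$$\sum_{a'}(\dim a')\,\chi_{v^j,a'}(x,0)=\sum_{a'}(\dim a')\,\chi_{1,a'}(x,0).$$

Let $n_{a,a'}$ be the number of zero-weight states in $\mathcal H_{a,a'}$. Comparing the leading terms as $x\to\infty$ gives the sum rule

$$\sum_{a'}(\dim a')\,n_{v^j,a'}=\sum_{a'}(\dim a')\,n_{1,a'} .\tag{13}$$

By (I) and (III), $n_{a,a'}>0$ requires that $a$ match $a'$. If the channel has no neutral boson except the vacuum, the right side of Eq. (13) equals one. Exactly one $a'$ then contributes on the left. It is Abelian, and it matches $v^j$.

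In general, (III) makes $B=\bigoplus n_{1,a'}\,a'$ a condensable algebra of neutral bosons, and $Y=\bigoplus n_{v^j,a'}\,a'$ a local module over $B$. We use the known description of condensation [15]: the anyons of the condensed liquid are the simple local modules, their quantum dimensions are those in the parent liquid divided by $\dim B$, and their charges and spins are those of their components. By Eq. (13), $\dim Y/\dim B=1$. So $Y$ is an Abelian anyon of the condensed liquid, and it matches $v^j$.

For the sufficiency, let $j$ divide $N$ and let $v^j$ match an Abelian anyon $b'$ of the channel. The pair $(v^j,b')$ generates a group $A$ of neutral bosons that braid trivially with one another. Start from two decoupled edges, with spaces $\mathcal H^0_\alpha$ labeled by $\alpha=(a,a')$, and form the simple current extension [16]

$$\mathcal H_\alpha=\begin{cases}\bigoplus_{g\in A}\mathcal H^0_{\alpha g}, & \alpha\text{ braids trivially with }A,\\ 0, & \text{otherwise.}\end{cases}$$

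Fusing such an $\alpha$ with $g$ preserves $Q$ and $\kappa$, so (I) holds. The zero-weight fields form the group algebra of $A$, so (III) holds.

On partition functions the extension acts as $|A|\,\Pi_1\Pi_2$, where $\Pi_1$ projects on trivial braiding with $A$, and $\Pi_2$ averages over fusion with $A$. These projectors commute, and conjugation by $S\otimes\overline{S'}$ interchanges them. Their product therefore commutes with $S\otimes\overline{S'}$, so (II) holds as well.

The space $\mathcal H_{b,1}$ is now nonzero exactly when $jQ_b$ is an integer. Since $j$ divides $N$, some $b$ has $Q_b\equiv1/j$. By Eq. (12) the period is $j$.

If $b'$ belongs instead to a condensate of the channel, we make the same construction with the condensate, and join it to the channel by the gapped wall that condensation provides [15]. The vacuum of the channel passes through this wall only as the vacuum. The spaces $\mathcal H_{b,1}$, and hence the period, are unchanged. The proof is complete.

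Several remarks are in order.

(i) The case of 2/3 in 1/3 can be made explicit. Here $t=1$ and $L=\Lambda$. Label the zero modes by the charges on the three branches. Then

$$\lambda\cdot\lambda=Q_1^2-3Q_2^2-3Q_3^2,\qquad w=(1,-\tfrac13,-\tfrac13),\qquad M=\mathbb Z\times\mathbb Z\times\tfrac13\mathbb Z,$$

so $j=3$ by inspection. The neutral vectors of $M$ form the root lattice of SU(3), a known symmetry of this interface [17]. A state of charge $n/3$ has a neutral part of triality $n \bmod 3$. At the symmetric point with $y=0$, its lowest energy is $E_c[\tfrac12(n+f)^2+\eta_n]$. Here $E_c$ is the charging energy, $\eta_n=0$ if 3 divides $n$, and otherwise $\eta_n=\eta$, the neutral energy in units of $E_c$. For $0<\eta<1$, the resonances lie at

$$f=\tfrac12+\eta,\quad\tfrac32,\quad\tfrac52-\eta\pmod 3 .$$

They come in triplets, with spacings $1-\eta$, $1-\eta$ and $1+2\eta$. Equation (1) would require equal spacings.

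(ii) Equation (1) is what remains when the neutral modes are thermally smeared. Take two Jain states with $L=\Lambda$ and a decoupled charge mode. When $T$ far exceeds the neutral energies, the terms of Eq. (9) with $\mu$ not parallel to $w$ are exponentially small. Since $Q(M)=\mathbb Z/q'$, the other terms have $\mu\in q'\mathbb Z\,w$, and their frequencies are the multiples of $D/q$. They repeat after $q/|D|$, and the least integer multiple of this is $q/\gcd(q,D)=q/s$. The value $3\phi_0/2$ of Ref. [6], for a 2/3 droplet in vacuum whose neutral mode does not respond, is an instance of $q/|D|$.

(iii) Composite fermions give a simple check. A 4/9 island in 1/3 occupies three additional levels, and each gains one particle per $9\phi_0$. The flux $3\phi_0$ of Eq. (1) adds one particle in all, which cannot restore three levels. Islands with several levels were considered in Ref. [5].

(iv) If the island traps an anyon $a$, then $S_{1b}$ in Eq. (12) is replaced by $S_{ab}$. For a Jain island this only shifts $f$, as JKT expected. For a Pfaffian island at half-integer filling that holds a non-Abelian quasiparticle, all harmonics of charge $\pm1/4 \bmod 1$ vanish, and the period divides $2\phi_0$. The even–odd effect [18] thus occurs for any channel liquid and any conformal interface.

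(v) Our results are exact within the effective theories stated, which we have not derived from the Coulomb Hamiltonian. Non-Abelian interfaces are treated only at a conformal fixed point. If tunneling gaps out some modes, a harmonic can become exponentially small in the perimeter, and the theorem should be applied to the resulting low-energy interface. We have located the resonances but not computed their heights. Electrostatic coupling between bulk and edge can move the interface as the field changes [19], and must be taken into account when converting flux to field.

In summary, the effective flux quantum of an island is $hc$ divided by the elementary charge that its interface can absorb from within. Its possible values are fixed by the charges and the statistics of the two liquids together. When $j_0=N$ the period is the same for all interfaces, and otherwise it reveals which quasiparticles the interface transmits. The triplets of resonances for a 2/3 island in a 1/3 liquid offer a direct test.

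---

[1] N. Byers and C. N. Yang, Phys. Rev. Lett. **7**, 46 (1961).

[2] J. K. Jain, S. A. Kivelson and D. J. Thouless, Phys. Rev. Lett. **71**, 3003 (1993).

[3] F. E. Camino, W. Zhou and V. J. Goldman, Phys. Rev. Lett. **95**, 246802 (2005).

[4] E.-A. Kim, Phys. Rev. Lett. **97**, 216404 (2006); V. J. Goldman, arXiv:cond-mat/0605614; B. Rosenow and B. I. Halperin, Phys. Rev. Lett. **98**, 106801 (2007).

[5] J. K. Jain and C. Shi, Phys. Rev. Lett. **96**, 136802 (2006).

[6] G. A. Fiete, G. Refael and M. P. A. Fisher, Phys. Rev. Lett. **99**, 166805 (2007).

[7] R. Ilan, E. Grosfeld and A. Stern, arXiv:0705.2187; A. Cappelli, L. S. Georgiev and G. R. Zemba, arXiv:0902.1445; A. Cappelli, G. Viola and G. R. Zemba, arXiv:0909.3588.

[8] A. Stern, B. Rosenow, R. Ilan and B. I. Halperin, Phys. Rev. B **82**, 085321 (2010).

[9] R. Kobayashi, arXiv:2203.08156.

[10] T. Wang, D.-C. Lu and A. Vishwanath, arXiv:2612.25289.

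[11] See M. Cheng, S. Musser, A. Raz, N. Seiberg and T. Senthil, arXiv:2505.14767, and references therein.

[12] X.-G. Wen, Int. J. Mod. Phys. B **6**, 1711 (1992).

[13] F. D. M. Haldane, Phys. Rev. Lett. **74**, 2090 (1995); M. Levin, Phys. Rev. X **3**, 021009 (2013).

[14] A. Cappelli and G. R. Zemba, Nucl. Phys. B **490**, 595 (1997); W. Ji and X.-G. Wen, Phys. Rev. Research **1**, 033054 (2019); L. Kong and H. Zheng, arXiv:1905.04924 and arXiv:1912.01760; A. Chatterjee and X.-G. Wen, Phys. Rev. B **108**, 075105 (2023).

[15] A. Kirillov and V. Ostrik, Adv. Math. **171**, 183 (2002); F. A. Bais and J. K. Slingerland, Phys. Rev. B **79**, 045316 (2009); L. Kong, Nucl. Phys. B **886**, 436 (2014).

[16] A. N. Schellekens and S. Yankielowicz, Nucl. Phys. B **327**, 673 (1989).

[17] J. Wang, Y. Meir and Y. Gefen, Phys. Rev. Lett. **111**, 246803 (2013).

[18] A. Stern and B. I. Halperin, Phys. Rev. Lett. **96**, 016802 (2006); P. Bonderson, A. Kitaev and K. Shtengel, *ibid.* **96**, 016803 (2006).

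[19] B. I. Halperin, A. Stern, I. Neder and B. Rosenow, Phys. Rev. B **83**, 155440 (2011).
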